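# A Controlled Gaussian Theory of Bosonic Mott Insulators in Frustrated and Inhomogeneous Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian fluctuation theories of lattice bosons are easy to apply in the presence of traps, disorder and magnetic flux, but they come without error estimates. We prove that the particle-hole Gaussian theory of the Mott insulator bounds the Bose Hubbard model from both sides. Wherever that theory is stable, each of its energy levels lies below the corresponding exact level, for any lattice, any site energies and any complex hopping amplitudes. The exact ground-state energy exceeds the Gaussian one by at most an explicit amount quadratic in the local fluctuations, and a similar bound holds for the free energy. At large coordination number $z$ the error is $O(z^{-2})$ per site. For uniform lattices with flux, including fully frustrated ones, the density is an integer up to $O(z^{-2})$ inside the flux-dependent Mott lobes and leaves that integer within $O(z^{-1})$ of their edges.

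## I. INTRODUCTION

Optical lattice experiments have progressed from the observation of the superfluid (SF) to Mott insulator (MI) transition [1] to the engineering of strong artificial magnetic fields [2]. Such systems are inhomogeneous, and the flux gives quantum Monte Carlo calculations a sign problem. Their interpretation therefore relies on approximate theories whose accuracy is hard to test. In this paper we supply rigorous error bounds for the simplest theory that includes quantum fluctuations of the MI.

We study the Bose Hubbard Hamiltonian [3] on an arbitrary set of $N$ sites,

$$
H=\sum_i v_i(n_i)-\sum_{ij}T_{ij}a_i^\dagger a_j,\qquad v_i(n)=\frac U2 n(n-1)-\mu_i n. \tag{1}
$$

Here $U>0$, the local chemical potentials $\mu_i$ are arbitrary, and $T$ is any Hermitian matrix with $T_{ii}=0$.

Tilahun, Duine and MacDonald [4] treated this model by quantizing the coherence field $\Sigma_i$ that mixes the number states of site $i$. Their quadratic action applies to inhomogeneous and fully frustrated lattices. It has no error estimate, and it fails along curves on which its Berry curvature vanishes. Random phase, slave boson and quantum Gutzwiller theories [5–7] keep separate particle and hole modes and avoid this failure, but their errors have not been bounded either. With flux, these methods predict Mott lobes set by the largest eigenvalue of $T$ [8]. Strong-coupling series give corrections order by order [9].

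Rigorous results are more limited. A gapped MI is known to exist at sufficiently small hopping [10]. For unfrustrated uniform lattices, the energy per site converges to the Gutzwiller value as $z\to\infty$ [11], and the Gutzwiller phase diagram has been established [12]. These large-$z$ results do not resolve the fluctuation energy. A recent bound on the charge gap of the fermionic Hubbard model allows complex hopping, but depends only on the magnitudes $|T_{ij}|$ [13].

Our result controls the fluctuations themselves, retains the phases of $T$, and holds throughout the mean-field Mott region. It rests on an exact embedding of each site in the space of two oscillators. For two-level sites the analogous step is the familiar hard-core restriction of a harmonic model, used for energy comparisons in Ref. [14]. Other lower bounds have been obtained from quadratic comparison Hamiltonians [15] and from semidefinite programs [16]. The new ingredients here are an embedding that reproduces all matrix elements of a soft-core boson at any filling, and a matching upper bound.

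In Sec. II we state and prove the bounds. In Sec. III we apply them to uniform lattices with flux and then to fully frustrated lattices. Section IV discusses their limitations. The Appendix contains the diagonalization and one longer estimate.

## II. FORMALISM

Let $m_i$ minimize $v_i$, and set $E_{\rm at}=\sum_i v_i(m_i)$. Adding or removing an atom on an isolated site costs

$$
\Delta_i^+=Um_i-\mu_i,\qquad \Delta_i^-=\mu_i-U(m_i-1).
$$

We assume that the minimizer is unique, so that these energies are positive. We give each site a particle oscillator $p_i$ and a hole oscillator $h_i$. When $m_i=0$, the hole oscillator and $\Delta_i^-$ are omitted everywhere. The Gaussian Hamiltonian is the standard one [6,7],

$$
H_G=E_{\rm at}+\sum_i g_i-\sum_{ij}T_{ij}A_i^\dagger A_j, \tag{2}
$$

$$
g_i=\Delta_i^+p_i^\dagger p_i+\Delta_i^-h_i^\dagger h_i,\qquad A_i=\sqrt{m_i+1}\,p_i+\sqrt{m_i}\,h_i^\dagger .
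$$

It conserves the charge $Q=\sum_i(p_i^\dagger p_i-h_i^\dagger h_i)$, which we identify with $\sum_i(n_i-m_i)$. Note that $[A_i,A_j^\dagger]=\delta_{ij}$.

The MI action of Ref. [4] is the coherent-state action of $H_G$ with the two oscillators locked together, $p_i=\sqrt{m_i+1}\,\Sigma_i/\Delta_i^+$ and $\bar h_i=\sqrt{m_i}\,\Sigma_i/\Delta_i^-$. On this subspace the on-site energy is $\chi_i|\Sigma_i|^2$ and the Berry term is $\mathcal C_i\bar\Sigma_i\partial_\tau\Sigma_i$, where

$$
\chi_i=\frac{m_i+1}{\Delta_i^+}+\frac{m_i}{\Delta_i^-},\qquad 
\mathcal C_i=\frac{m_i+1}{(\Delta_i^+)^2}-\frac{m_i}{(\Delta_i^-)^2}.
$$

The zeros of $\mathcal C_i$ result from the locking and play no role below.

Both theories are stable when

$$
K\equiv{\rm diag}(1/\chi_i)-T>0. \tag{3}
$$

This condition defines the mean-field Mott region. As shown in the Appendix, it implies

$$
H_G=E_G+\sum_\alpha\omega_\alpha^+b_\alpha^\dagger b_\alpha+\sum_\alpha\omega_\alpha^-c_\alpha^\dagger c_\alpha,\qquad 
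E_G=E_{\rm at}+\tfrac12\Big(\sum\omega^\pm_\alpha-\sum\Delta^\pm_i\Big), \tag{4}
$$

with all frequencies positive and $Q=\sum b^\dagger b-\sum c^\dagger c$. The sums in $E_G$ include both signs.

The error will be measured by the number of excitations on a site and by the variance of its coherence field,

$$
N_i=p_i^\dagger p_i+h_i^\dagger h_i,\qquad \hat\Sigma_i=\sum_jT_{ij}A_j .
$$

With $\kappa=\max_i(2m_i+1)$, define

$$
\nu_i=\langle N_i\rangle,\qquad \sigma_i=\frac{\kappa}{U^2}\langle\hat\Sigma_i\hat\Sigma_i^\dagger\rangle,\qquad \eta_i=\nu_i+\sigma_i,
$$

$$
C=7\sqrt\kappa\,U+4\kappa\|T\|, \tag{5}
$$

where $\|T\|$ is the operator norm.

**Theorem.** *Assume Eq. (3).*

*(a) In every charge sector, the $k$th lowest eigenvalue of $H$ is at least the $k$th lowest eigenvalue of $H_G$.*

*(b) With averages taken in the ground state of $H_G$, the exact ground-state energy $E_0$ obeys*

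$$
E_G\le E_0\le E_G+\mathcal R,\qquad \mathcal R=C\sum_i\nu_i\eta_i. \tag{6}
$$

*(c) With averages taken in the Gibbs state of $H_G$ at inverse temperature $\beta$, the exact and Gaussian grand-canonical free energies obey*

$$
F_G\le F\le F_G+\sum_i\eta_i^2\left[C+\frac{3+2\ln(1+1/\eta_i)}{\beta}\right]. \tag{7}
$$

Every quantity in these bounds follows from diagonalizing one matrix of size at most $2N\times2N$.

### A. Formal Properties of the Single-Site Embedding

We drop the site index and write $|k,l\rangle$ for the state with $k$ particles and $l$ holes. The obvious identification $|m+k\rangle\to|k,0\rangle$ does not work. It gives $A$ the matrix element $\sqrt{(m+1)(k+1)}$, whereas $a$ has $\sqrt{m+k+1}$. We remove the excess by admixing one particle-hole pair.

We construct real unit vectors $\xi_k$ of charge $k\ge-m$ such that

$$
\langle\xi_k|A|\xi_{k+1}\rangle=\sqrt{m+k+1}. \tag{8}
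$$

For $m=0$, take $\xi_k$ to be the ordinary number states. For $m\ge1$, start from

$$
\xi_0=|0,0\rangle,\qquad \xi_1=|1,0\rangle,\qquad \xi_{-1}=|0,1\rangle,
$$

which satisfy Eq. (8). For $k\ge1$ introduce the real planes

$$
\mathcal P_k={\rm span}\{|k,0\rangle,|k+1,1\rangle\},\qquad 
\mathcal P_{-k}={\rm span}\{|0,k\rangle,|1,k+1\rangle\}.
$$

The definition of $A$ gives $A^\dagger\mathcal P_k\subset\mathcal P_{k+1}$ and $A\mathcal P_{-k}\subset\mathcal P_{-k-1}$.

Suppose that $\xi_k\in\mathcal P_k$ has been chosen. Since $[A,A^\dagger]=1$,

$$
\|A^\dagger\xi_k\|^2=1+\|A\xi_k\|^2\ge1+\langle\xi_{k-1}|A|\xi_k\rangle^2=m+k+1 .
$$

As a unit vector rotates in $\mathcal P_{k+1}$, its overlap with $A^\dagger\xi_k$ takes every value between zero and $\|A^\dagger\xi_k\|$. We can therefore choose $\xi_{k+1}\in\mathcal P_{k+1}$ to satisfy Eq. (8). On the hole side, for $1\le k<m$,

$$
\|A\xi_{-k}\|^2=\|A^\dagger\xi_{-k}\|^2-1\ge m-k ,
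$$

and the same argument supplies $\xi_{-k-1}\in\mathcal P_{-k-1}$.

Vectors of different charge are orthogonal, so $V|m+k\rangle=\xi_k$ defines an isometry. Charge conservation and Eq. (8) give

$$
V^\dagger AV=a, \tag{9}
$$

and $V^\dagger gV$ is diagonal in the number basis.

The admixed pair costs $\Delta^++\Delta^-=U$. For $k\ge2$ we therefore have $\langle\xi_{\pm k}|g|\xi_{\pm k}\rangle\le k\Delta^\pm+U$. The true atomic energy is

$$
v(m\pm k)-v(m)=k\Delta^\pm+\frac U2k(k-1),
$$

which is at least as large. For $k=0$ and $k=1$ the two energies agree. Thus

$$
W\equiv v(n)-v(m)-V^\dagger gV\ge0 .
$$

This inequality also holds for $m=0$, where $W=Un(n-1)/2$.

Now let $V$ denote the product of these isometries over all sites. Each hopping term involves two different sites, so Eq. (9) yields the exact identity

$$
H=V^\dagger H_GV+\sum_iW_i,\qquad W_i\ge0. \tag{10}
$$

The map $V$ preserves charge. It sends each finite-dimensional particle-number sector to states with finitely many oscillator quanta, so no domain questions arise. The min-max principle now proves part (a), and with it the lower bounds in Eqs. (6) and (7). The phases of $T$ have not entered the argument.

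### B. The Upper Bound

Let $\rho$ be a Gaussian state of the oscillators that commutes with $H_G$ and $Q$. We convert it into a state $\rho'$ of the atoms by applying the same operation on every site.

Let $\Pi_i$ project onto $N_i\le1$, and let $P_i=1-\Pi_i$. The operation has Kraus operators

$$
V_i^\dagger\Pi_i\qquad\text{and}\qquad|m_i\rangle\langle k,l|\quad(k+l\ge2).
$$

It keeps the vacuum and the singly excited states, and resets any other state to $|m_i\rangle$. In the Heisenberg picture it sends

$$
a_i\to\Pi_iA_i\Pi_i\equiv A_i-R_i,\qquad v_i(n_i)-v_i(m_i)\to\Pi_ig_i\Pi_i\le g_i .
$$

Consequently

$$
{\rm Tr}\,H\rho'-\langle H_G\rangle\le 2\,{\rm Re}\sum_i\langle R_i^\dagger\hat\Sigma_i\rangle-\sum_{ij}T_{ij}\langle R_i^\dagger R_j\rangle , \tag{11}
$$

where the averages refer to $\rho$. In the Appendix we show that

$$
\langle N_i(N_i-1)\rangle\le2\nu_i\eta_i \tag{12}
$$

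and that the right side of Eq. (11) is at most $C\sum_i\nu_i\eta_i$. Hence

$$
{\rm Tr}\,H\rho'\le\langle H_G\rangle+C\sum_i\nu_i\eta_i. \tag{13}
$$

Taking $\rho$ to be the ground state of $H_G$ completes part (b). The derivation of Eq. (13) does not use the stability condition (3), a fact that we need in Sec. III.

For part (c), realize the operation as an isometry that records the Kraus label in an auxiliary register on each site. Subadditivity of the entropy gives $S(\rho')\ge S(\rho)-\sum_iS_i$, where $S_i$ is the Shannon entropy of the label at site $i$.

Assign weight $1$ to the first label and weight $\theta^{k+l}$ to the label $(k,l)$, with $\theta=\eta_i/(1+\eta_i)$. The Gibbs inequality and Eq. (12) give

$$
S_i\le\sum_{j\ge2}(j+1)\theta^j+\langle N_iP_i\rangle\ln\frac1\theta\le3\eta_i^2+2\eta_i^2\ln(1+1/\eta_i).
$$

Taking $\rho$ to be the Gibbs state of $H_G$ and using $F\le{\rm Tr}\,H\rho'-S(\rho')/\beta$ proves Eq. (7).

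### C. The Error at Large Coordination Number

Let $k_0>0$ be the lowest eigenvalue of $K$, and let $\omega_{\max}$ be the largest Gaussian frequency. The Appendix shows that, in the Gaussian ground state,

$$
\eta_i\le\left(\frac1{k_0^2}+\frac\kappa{U^2}\right)\frac{\omega_{\max}}{k_0}\sum_j|T_{ij}|^2,\qquad 
\omega_{\max}\le\max_{i,\pm}\Delta_i^\pm+\kappa\|T\|. \tag{14}
$$

Suppose that each site has at most $z$ neighbors and that $|T_{ij}|\le t$. Then $\sum_j|T_{ij}|^2\le(zt)^2/z$. At fixed $zt$, bounded $\mu_i$ and fixed stability margin $k_0$, we obtain

$$
0\le\frac{E_0-E_G}{N}=O(z^{-2}),
$$

uniformly in the size of the lattice, the arrangement of site energies and the flux pattern. The fluctuation energy $E_G-E_{\rm at}$ is itself of order $1/z$ per site, so the bound determines it to relative accuracy $1/z$.

The theorem also constrains the exact ground state $\psi$. By Eq. (10), the state $V\psi$ has energy at most $E_G+\mathcal R$ under $H_G$. It therefore contains on average at most $\mathcal R/\omega_{\min}$ Gaussian quasiparticles, where $\omega_{\min}$ is the lowest frequency. If $\mathcal R<\omega_{\min}$, part (a) shows that the exact ground state is unique, has exactly $\sum_im_i$ atoms, and has a gap of at least $\omega_{\min}-\mathcal R$.

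## III. APPLICATION TO THE BOSE HUBBARD HAMILTONIAN

We now take $\mu_i=\mu$, with $U(m-1)<\mu<Um$ and $m\ge1$, so that $\kappa=2m+1$. Each site has $z$ bonds of magnitude $t$. We assume that every function of $T$ has a constant diagonal. This holds whenever any site can be mapped to any other by a lattice symmetry combined with a gauge transformation, as in a uniform magnetic field.

### A. Uniform Lattices with Arbitrary Flux

The Gaussian problem separates into one pair of oscillators for each eigenvalue $\lambda$ of $T$. Define

$$
D(\lambda)=\sqrt{U^2-2\kappa U\lambda+\lambda^2},\qquad 
\mu_\pm(\lambda)=U\left(m-\tfrac12\right)-\frac\lambda2\pm\frac{D(\lambda)}2 .
$$

The frequencies and the ground-state energy are the known expressions [5,8]

$$
\omega^+=\mu_+(\lambda)-\mu,\qquad \omega^-=\mu-\mu_-(\lambda),\qquad 
E_G=Nv(m)+\frac12\sum_\lambda[D(\lambda)-U]. \tag{15}
$$

They remain finite at $\mathcal C=0$, where the frequency $\chi(1-\lambda\chi)/\mathcal C$ of Ref. [4] is singular.

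Let $\lambda_*$ be the largest eigenvalue of $T$. We assume that it lies below the lobe tip,

$$
\lambda_*<\lambda_c=U\left(\sqrt{m+1}-\sqrt m\right)^2 .
$$

For $\lambda<\lambda_c$ we have $D'(\lambda)\le-1$. The Gaussian lobe is therefore the interval $\mu_-<\mu<\mu_+$, where from now on $\mu_\pm=\mu_\pm(\lambda_*)$. Its width $D_*=D(\lambda_*)$ satisfies $D_*\le U$ and $D_*\le D(\lambda)$ for every eigenvalue.

The Bogoliubov transformation of one pair is independent of $\mu$. It reads $p=ub+wc^\dagger$ and $h^\dagger=wb+uc^\dagger$, with

$$
u^2-w^2=1,\qquad u^2+w^2=\frac{U-\kappa\lambda}{D},\qquad uw=\frac{\sqrt{m(m+1)}\,\lambda}{D}.
$$

It follows that $A=\zeta b+\zeta'c^\dagger$ with $\zeta'^2=\zeta^2-1$. Using $(U-\kappa\lambda)^2-D^2=(\kappa^2-1)\lambda^2$ and $(\kappa U-\lambda)^2-D^2=(\kappa^2-1)U^2$, we find

$$
2w^2\le\frac{\kappa^2\lambda^2}{2D_*^2},\qquad 
\zeta^2=\frac12+\frac{\kappa U-\lambda}{2D}\le\frac{\kappa U}{D_*}. \tag{16}
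$$

In the ground state, $\nu$ is the average of $2w^2$ over the spectrum and $\langle\hat\Sigma\hat\Sigma^\dagger\rangle$ is the average of $\lambda^2\zeta^2$. The average of $\lambda^2$ is $zt^2$. Thus

$$
\nu\le\frac\epsilon2,\qquad\sigma\le\epsilon,\qquad \epsilon\equiv\frac{\kappa^2zt^2}{D_*^2}.
$$

Set $\varphi(\mu)=(E_0-E_G)/N$, with $E_G$ given by Eq. (15) for all $\mu$. The theorem and continuity at the endpoints give

$$
0\le\varphi(\mu)\le C\epsilon^2\qquad(\mu_-\le\mu\le\mu_+). \tag{17}
$$

To obtain the density, let $\bar n$ be the number of atoms per site in any exact ground state at $\mu$. Using that state as a trial state at $\mu'$ gives

$$
\varphi(\mu')\le\varphi(\mu)-(\mu'-\mu)(\bar n-m). \tag{18}
$$

Choosing $\mu'=\mu_\pm$ shows that inside the lobe

$$
-\frac{C\epsilon^2}{\mu-\mu_-}\le\bar n-m\le\frac{C\epsilon^2}{\mu_+-\mu}. \tag{19}
$$

Next take $\mu=\mu_++x$, with $x>0$ and $\mu<Um$. We apply Eq. (13) to the Gaussian state in which the $b$ modes with $\lambda=\lambda_*$ have equal thermal occupations totaling $\delta N$, and all other modes are empty. This state commutes with $H_G$ and $Q$, and $\langle H_G\rangle=E_G-x\delta N$.

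The projector onto these modes has a constant diagonal, so the added excitations are spread uniformly over the sites. They increase $\nu$ by $\delta(U-\kappa\lambda_*)/D_*$ and $\sigma$ by $\delta\kappa\lambda_*^2\zeta^2/U^2$. By Eq. (16) and $\kappa\lambda_*<U$, each increase is at most $\delta U/D_*$. Therefore

$$
\varphi(\mu)\le-x\delta+2C\left(\epsilon+\frac{\delta U}{D_*}\right)^2\le-x\delta+4C\epsilon^2+\frac{4CU^2\delta^2}{D_*^2}.
$$

Equation (18) with $\mu'=\mu_+$ gives $\bar n-m\ge-\varphi(\mu)/x$. Optimizing over $\delta$, we find

$$
\bar n-m\ge\frac{D_*^2}{16CU^2}\,x-\frac{4C\epsilon^2}{x}. \tag{20}
$$

Occupying the $c$ modes instead gives the same lower bound on $m-\bar n$ at $\mu=\mu_--x>U(m-1)$.

The right side of Eq. (20) is positive once $x>8CU\epsilon/D_*$. At fixed $m$, $zt/U$ and $0<\lambda_*/U<\lambda_c/U$, we have $\epsilon=O(1/z)$. The exact density thus equals $m$ up to $O(z^{-2})$ at every fixed $\mu$ inside the Gaussian lobe, and the exact Mott plateau cannot extend more than $O(z^{-1})$ beyond it. These statements are uniform in $N$ and hold at every hopping strength below the tip.

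### B. Fully Frustrated Lattices

The fully frustrated square lattice has flux $\pi$ through each plaquette [4,17]. On a torus with even sides of length at least four, it satisfies the symmetry assumption above. Its hopping eigenvalues are $\pm\lambda_{\mathbf k}$, with

$$
\lambda_{\mathbf k}=2t\sqrt{\cos^2k_x+\cos^2k_y}.
$$

Hence $\lambda_*=2\sqrt2\,t$. Throughout each mean-field lobe, the exact energy per site in the thermodynamic limit satisfies

$$
\frac{E_0}N\ge v(m)+\frac14\int\frac{d^2k}{(2\pi)^2}\left[D(\lambda_{\mathbf k})+D(-\lambda_{\mathbf k})-2U\right], \tag{21}
$$

and it exceeds the right side by at most $C\epsilon^2$. For $m=1$ this holds up to $t=(3-2\sqrt2)U/(2\sqrt2)\approx0.0607\,U$. The right side of Eq. (21) then expands as

$$
v(1)-\frac{8t^2}{U}-\frac{440\,t^4}{U^3}+\cdots .
$$

Frustration continues to matter at large $z$. Consider the $2r$-dimensional hypercubic lattice formed as the Cartesian product of $r$ fully frustrated planes. Its hopping matrix is a sum of $r$ commuting planar matrices, so

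$$
z=4r,\qquad\lambda_*=2\sqrt2\,rt=\frac{zt}{\sqrt2}.
$$

Equations (19) and (20) show that, as $r\to\infty$, the density of the exact model is pinned at $m$ on lobes that are longer by a factor $\sqrt2$ than the unfrustrated mean-field lobes. An estimate depending only on $|T_{ij}|$ cannot detect this enlargement.

## IV. DISCUSSION

The quadratic dependence of the error on the fluctuations cannot be improved in general. For two sites with $m=1$, the exact and Gaussian energies measured from $E_{\rm at}$ are

$$
\frac{U-\sqrt{U^2+16t^2}}2=-\frac{4t^2}U+\frac{16t^4}{U^3}+\cdots,\qquad 
\frac{D(t)+D(-t)}2-U=-\frac{4t^2}U-\frac{44t^4}{U^3}+\cdots .
$$

They differ at order $t^4$, which is the order of $\mathcal R$. The numerical constant $C$ is not optimal, and at $z=4$ the upper bound is useful only well inside the lobe. The lower bound involves no such constant.

Two questions remain unsettled. First, Eq. (19) bounds the deviation from integer filling but does not prove that it vanishes in the thermodynamic limit. We obtain an exact gap only when $\mathcal R<\omega_{\min}$, which for uniform lattices covers sizes up to order $z^2$. Second, Eq. (20) locates the onset of doping, but we have not described the SF phase or the region beyond the lobe tip.

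The embedding does extend to traps that contain SF shells. It acts site by site, so one may replace only the insulating sites by oscillators and leave the others unchanged. Equation (10) then holds with the resulting mixed Hamiltonian in place of $H_G$.

In summary, unlocking the particle and hole components of the coherence field gives a theory that is about as easy to use as that of Ref. [4] and is regular where the Berry curvature vanishes. It brackets the exact energy and free energy of an inhomogeneous, frustrated MI with computable errors.

## APPENDIX

**Diagonalization.** We use the standard method of Ref. [18]. Collect the operators in the column $\mathbf x=(p;h^\dagger)$, so that $[x_a,x_b^\dagger]=J_{ab}$ with $J={\rm diag}(1,-1)$. Write $A=L\mathbf x$ and $\Delta={\rm diag}(\Delta^+,\Delta^-)$. Then

$$
H_G=E_{\rm at}-\sum_i\Delta_i^-+\mathbf x^\dagger M\mathbf x,\qquad M=\Delta-L^\dagger TL .
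$$

Since $L\Delta^{-1}L^\dagger=\chi$, the condition $M>0$ is equivalent to $\chi^{1/2}T\chi^{1/2}<1$, which is Eq. (3).

Diagonalize $M^{1/2}JM^{1/2}=OJ\Omega O^\dagger$, with $O$ unitary and $\Omega$ positive and diagonal. This is possible by Sylvester's law of inertia. The matrix $\mathcal B=M^{-1/2}O\Omega^{1/2}$ satisfies

$$
\mathcal B^\dagger J\mathcal B=J,\qquad\mathcal B^\dagger M\mathcal B=\Omega .
$$

Substituting $\mathbf x=\mathcal B(b;c^\dagger)$ gives Eq. (4). The symmetric form of $E_G$ follows from $\sum\omega^+-\sum\omega^-={\rm Tr}\,JM=\sum\Delta^+-\sum\Delta^-$, where we used $LJL^\dagger=1$ and ${\rm Tr}\,T=0$.

To prove Eq. (14), note that $\omega_{\max}\le\|M\|$ and that the ground-state covariance obeys

$$
\langle\mathbf x\mathbf x^\dagger\rangle\le\mathcal B\mathcal B^\dagger\le\omega_{\max}M^{-1}.
$$

Since $LM^{-1}L^\dagger=K^{-1}$, the variance $s_i=\langle\hat\Sigma_i\hat\Sigma_i^\dagger\rangle$ is at most $\omega_{\max}(T^2)_{ii}/k_0$. The equations of motion, applied to the Gaussian ground state $|G\rangle$, give

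$$
(H_G-E_G+\Delta_i^+)\,p_i|G\rangle=\sqrt{m_i+1}\,\hat\Sigma_i|G\rangle,\qquad
(H_G-E_G+\Delta_i^-)\,h_i|G\rangle=\sqrt{m_i}\,\hat\Sigma_i^\dagger|G\rangle .
$$

Also, $[\hat\Sigma_i,\hat\Sigma_i^\dagger]=(T^2)_{ii}\ge0$ and $1/\chi_i=K_{ii}\ge k_0$. Therefore $\nu_i\le\chi_i^2s_i\le s_i/k_0^2$, and Eq. (14) follows.

**Local moments.** Let $\rho$ be any Gaussian state commuting with $H_G$ and $Q$. We drop the site index and write

$$
\nu_p=\langle p^\dagger p\rangle,\qquad\nu_h=\langle h^\dagger h\rangle,\qquad\gamma=\langle ph\rangle,\qquad s=\langle\hat\Sigma\hat\Sigma^\dagger\rangle .
$$

The field $\hat\Sigma_i$ commutes with all operators of site $i$, because $T_{ii}=0$. Its commutator with $\hat\Sigma_i^\dagger$ shows that $\langle\hat\Sigma_i^\dagger\hat\Sigma_i\rangle\le s_i$ and $(T^2)_{ii}\le s_i$. The Cauchy–Schwarz inequality gives

$$
|\langle\hat\Sigma^\dagger p\rangle|^2\le s\nu_p,\qquad|\langle\hat\Sigma h\rangle|^2\le s\nu_h. \tag{A1}
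$$

For $m\ge1$, the stationarity condition $\langle[ph,H_G]\rangle=0$ reads

$$
U\gamma=\sqrt{m+1}\,\langle\hat\Sigma h\rangle+\sqrt m\,\langle\hat\Sigma^\dagger p\rangle .
$$

Hence $|\gamma|^2\le\kappa s\nu/U^2=\nu\sigma$. For $m=0$ there is no $\gamma$ term.

Wick's theorem, in which charged contractions vanish, now gives

$$
\langle N(N-1)\rangle=2\left(\nu_p^2+\nu_h^2+\nu_p\nu_h+|\gamma|^2\right)\le2\nu\eta ,
$$

which is Eq. (12). Together with Eq. (A1), it also gives

$$
\langle N\hat\Sigma^\dagger\hat\Sigma\rangle\le\langle N\hat\Sigma\hat\Sigma^\dagger\rangle
=\nu s+|\langle\hat\Sigma^\dagger p\rangle|^2+|\langle\hat\Sigma h\rangle|^2\le2\nu s. \tag{A2}
$$

**The first term of Eq. (11).** The part of $A$ removed by the truncation is

$$
R=X+Y^\dagger,\qquad X=\sqrt{m+1}\,pP,\qquad Y=\sqrt m\,hP .
$$

The operators $X$ and $Y$ act only on states with $N\ge2$ and produce states with $N\ge1$. We may therefore insert the projector onto $N\ge1$, which is bounded by $N$, before applying Cauchy–Schwarz. With Eq. (A2),

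$$
|\langle R^\dagger\hat\Sigma\rangle|\le\sqrt{2\nu s}\left(\langle X^\dagger X\rangle^{1/2}+\langle Y^\dagger Y\rangle^{1/2}\right)
\le\sqrt{2\nu s}\,\sqrt{\kappa\langle NP\rangle}\le2U\nu\eta .
$$

The last step uses $NP\le N(N-1)$, Eq. (12) and $\sigma\le\eta$. Writing $\Theta=\sum_i\nu_i\eta_i$, the first term of Eq. (11) is at most $4U\Theta$.

**The second term of Eq. (11).** Set $\mathcal X=\sum_i\langle X_i^\dagger X_i\rangle$ and $\mathcal Y=\sum_i\langle Y_i^\dagger Y_i\rangle$. Equation (12) gives $\mathcal X+\mathcal Y\le2\kappa\Theta$. Operators on different sites commute, so

$$
\sum_{ij}T_{ij}\langle R_i^\dagger R_j\rangle=\sum_{ij}T_{ij}\langle X_i^\dagger X_j+Y_j^\dagger Y_i\rangle+2\,{\rm Re}\sum_j\langle Z_jX_j\rangle,\qquad Z_j=\sum_iT_{ij}Y_i .
$$

The first sum on the right has magnitude at most $\|T\|(\mathcal X+\mathcal Y)$. For the second sum, use

$$
[Z_j,Z_j^\dagger]\le\sum_i|T_{ij}|^2Y_iY_i^\dagger,\qquad Y_iY_i^\dagger\le2m_iN_i .
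$$

These inequalities imply

$$
\sum_j\langle Z_jZ_j^\dagger\rangle\le\|T\|^2\mathcal Y+\sum_i2m_i\nu_i(T^2)_{ii}\le\|T\|^2\mathcal Y+U^2\Theta .
$$

A final application of Cauchy–Schwarz yields

$$
\Big|\sum_{ij}T_{ij}\langle R_i^\dagger R_j\rangle\Big|
\le\|T\|(\mathcal X+\mathcal Y)+2\|T\|\sqrt{\mathcal X\mathcal Y}+2U\sqrt{\Theta\mathcal X}
\le\left(4\kappa\|T\|+2\sqrt{2\kappa}\,U\right)\Theta .
$$

Adding the two terms and using $4+2\sqrt{2\kappa}\le7\sqrt\kappa$ gives the bound $C\Theta$ used in Eq. (13).
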